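\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\ccset}{\ensuremath{S_{\textsf{c}}}}
\newcommand{\triset}{\ensuremath{S_{\textsf{t}}}}
\newcommand{\area}[1]{\lVert #1\rVert}
\DeclareMathOperator{\conv}{conv}

\title{The smallest convex covering of closed curves\\ under translation has area $0.649\ldots$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wetzel asked in 1973 for the smallest area $\alpha$ of a planar convex set that contains a translate of every closed curve of length $2$.
We determine $\alpha$ to three decimal places by proving $0.6490<\alpha<0.6499$.
The best published bounds were $0.6217<\alpha<0.6529$, due to Wetzel and to Mall\'ee.
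Our lower bound comes from an inscribed centrally symmetric hexagon and an estimate for the distance between equal parallel chords of a covering.
Our upper bound comes from an explicit covering, which disproves the conjecture that Mall\'ee's parabolic triangle is optimal.
As a consequence, we determine within $0.14\%$ the best constant in the inequality between the area of a convex billiard table and the squared length of its shortest closed orbit.
The proofs use no computer search.
\end{abstract}

\section{Introduction}
Let $S$ be a family of planar objects and let $G$ be a group of motions of the plane.
A set $K$ is a \emph{$G$-covering} of $S$ if each member of $S$ is mapped into $K$ by some element of $G$.
We write $T$ for the group of translations and $\ccset$ for the family of all closed curves of length $2$.
The subject of this paper is the constant
\[
\alpha=\inf\{\text{area of }K\mid K\text{ is a convex $T$-covering of }\ccset\}.
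\]

Few universal covering problems have been solved.
P\'al~\cite{Pal} proved that the equilateral triangle of height $1$ is the smallest-area convex $T$-covering of the unit segments, and Ahn et al.~\cite{Ahn} proved that every bounded family of segments has a triangle among its optimal convex $T$-coverings.
Jung, Yoon, Ahn and Tokuyama~\cite{JYAT} studied $\ccset$ under the group $G_k$ generated by $T$ and the rotation by $2\pi/k$.
They showed that P\'al's triangle, of area $0.577\ldots$, is optimal for $G_2$, and they constructed smaller coverings for $G_3$ and $G_4$.

The first case of this series, $G_1=T$, is \emph{Wetzel's worm problem}~\cite{Wetzel73}; see also~\cite[Chapter~11.4]{BrMP}.
Wetzel obtained $\alpha>0.6217$ by adapting P\'al's argument, and a recent survey~\cite{BMP} still lists this as the best lower bound.
Bezdek and Connelly~\cite{BC} showed that the \emph{church window}
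\[
\{(x,y)\mid y\ge0,\ y^2\le 1-2|x|\},
\]
of area $2/3$, is a $T$-covering of $\ccset$. Their paper also gives $\alpha<0.6611$.
The smallest covering known so far was found by Mall\'ee in 1994; we follow the description in~\cite[Section~2.1]{BMP}.
This \emph{parabolic triangle} is obtained from an equilateral triangle of side $2/3$ by attaching to each side a copy of the part $y\ge1/\sqrt3$ of the church window.
Its area is
\[
\frac{\sqrt3}{9}+3\int_{1/\sqrt3}^1(1-y^2)\,dy=2-\frac{7\sqrt3}{9}=0.6528\ldots.
\]
Balitskiy, Mitrofanov and Polyanskii~\cite[Conjecture~2.2]{BMP} state the conjecture that it is optimal.

The problem is also of interest outside discrete geometry.
It is equivalent to the isoperimetric problem for the shortest closed billiard orbit~\cite{BC,BB}, and hence to the volume--capacity problem for the product of a planar convex body and a disk~\cite{AO}.
On this basis Rudolf~\cite{Rudolf} conjectured that $\alpha\ge2/\pi=0.6366\ldots$.
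This is the value predicted by Viterbo's conjecture, which is false for general products~\cite{HKO}.

In this paper, we show that $0.6490<\alpha<0.6499$.
This makes the gap between the published bounds more than thirty times smaller, and it shows that the parabolic triangle is not optimal.
We do not determine the exact value of $\alpha$.

The main work is the lower bound, which makes no assumption on the symmetry or the shape of the covering.
We prove that two parallel chords of length $u\le0.425$ in a smooth strictly convex covering are at distance at least
\begin{equation}\label{eq:D0}
D_0(u)=\sqrt{1-u}+\sqrt{1-u^2/4}-1 .
\end{equation}
Then we cut the covering into three double sectors of angle $\pi/3$ and integrate this estimate over each of them.

The function $D_0$ also suggests what a good covering should look like.
It is the distance between a horizontal chord of length $u$ of the church window and the lower horizontal chord of length $u$ of the unit circle centered at the top of the window.
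Accordingly, our covering has three corners shaped like the top of the church window, each facing an arc of a unit circle.

Some of our tools are classical.
The use of Fagnano's orthic triangle for this problem goes back to Wetzel~\cite{Wetzel70}, and the reduction to triangles by Helly's theorem appears in~\cite{BC}.
Inscribed centrally symmetric hexagons were used to estimate areas by Besicovitch~\cite{Bes}, and mixed areas were used for a similar purpose by Chakerian~\cite{Chak}.
The idea of using three parabolic corners is Mall\'ee's.
\medskip

We write $\area{K}$ for the area of $K$, $|v|$ for the length of a vector or segment $v$, and $n(\theta)=(\cos\theta,\sin\theta)$.
The support function of a compact set $K$ is $h_K(\nu)=\max_{x\in K}\langle x,\nu\rangle$.
Triangles may be degenerate, and $\triset\subset\ccset$ is the family of all triangles of perimeter $2$, including the unit segments.
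For a triangle $\triangle$, we let $\mu(\triangle)$ be the diameter of the smallest disk containing it.
This is the diameter of the circumcircle if $\triangle$ is acute or right, and the length of the longest side if $\triangle$ is not acute.
A convex covering of $\triset$ of finite area is bounded, so we take all coverings to be compact.

\section{The smallest area and related results}
Our main theorem is the following. It combines Theorems~\ref{thm:lower} and~\ref{thm:upper}, which are proved in the next two sections.

\begin{theorem}\label{thm:main}
The smallest area $\alpha$ of a convex $T$-covering of $\ccset$ satisfies $0.6490<\alpha<0.6499$.
\end{theorem}

We first give its consequences.
Let $\xi(K)$ be the length of a shortest closed billiard orbit in a planar convex body $K$, where at a corner the orbit may reflect in any supporting line.
It is known that $K$ is a $T$-covering of $\ccset$ if and only if $\xi(K)\ge2$.
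It is also known that $\xi(K)$ equals the Ekeland--Hofer--Zehnder capacity $c(K\times B^2)$ of the Lagrangian product of $K$ and the unit disk.
See~\cite{BC,BB,AO} and the summary in~\cite[Section~2]{BMP}.
By scaling, the supremum of $\xi(K)^2/\area K$ is $4/\alpha$. Theorem~\ref{thm:main} thus gives two corollaries.

\begin{corollary}
Every planar convex body $K$ satisfies $\xi(K)^2<6.164\,\area K$.
The constant cannot be replaced by $6.154$.
\end{corollary}

\begin{corollary}
The supremum of the systolic ratio $c(K\times B^2)^2/(2\operatorname{vol}(K\times B^2))$ over all planar convex bodies $K$ lies between $0.9795$ and $0.9810$.
\end{corollary}

\section{A lower bound for all convex coverings}
In this section we prove the following theorem.

\begin{theorem}\label{thm:lower}
Every convex $T$-covering of $\triset$ has area at least $0.64901$.
\end{theorem}

\subsection{Mixed areas with triangles and quadrilaterals}
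The mixed area of a compact convex set $K$ and a convex polygon $P$ with side lengths $\ell_i$ and outer unit normals $\nu_i$ is
\begin{equation}\label{eq:mixed}
V(K,P)=\frac12\sum_i \ell_i\,h_K(\nu_i).
\end{equation}
A segment counts as a polygon with two sides.
In each argument, $V$ is translation invariant, monotone under inclusion, and linear with respect to Minkowski addition~\cite[Section~5.1]{Schneider}.

\begin{lemma}\label{lem:triangle}
If $K$ is a convex $T$-covering of $\triset$, then $2V(K,\triangle)\ge\mu(\triangle)$ for every triangle $\triangle$.
\end{lemma}
\begin{proof}
Suppose that $\triangle$ is not acute, and let $I$ be its longest side.
Since $K$ has width at least $1$ in every direction, $2V(K,\triangle)\ge2V(K,I)\ge|I|=\mu(\triangle)$.

Suppose that $\triangle$ is acute with circumradius $\rho$, and let $\triangle'$ be the triangle formed by the feet of its altitudes.
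The perimeter of $\triangle'$ is $2\area\triangle/\rho$, so $K$ contains a translate of $(\rho/\area\triangle)\triangle'$.
Since $\triangle'$ lies in $\triangle$ and touches all its sides, $V(\triangle',\triangle)=\area\triangle$.
Thus $V(K,\triangle)\ge\rho$.
\end{proof}

To apply the lemma to a quadrilateral, we write it as a Minkowski sum of two triangles.

\begin{definition}
Let $X$ be a vertex of a convex quadrilateral $Q$, and let $X+y$ and $X+z$ be its neighbors.
We call $X$ an \emph{apex} of $Q$ if the fourth vertex is $X+\sigma y+\tau z$ with $\sigma,\tau\le1$.
The \emph{triangles of $Q$ at $X$} are then
\[
\triangle_1=\conv\{0,\sigma y,(1-\tau)z\},\qquad \triangle_2=\conv\{0,(1-\sigma)y,\tau z\}.
\]
\end{definition}

Comparing edge vectors shows that $Q=X+\triangle_1+\triangle_2$.
Every convex quadrilateral has an apex.
Indeed, each pair of opposite sides contains a side whose two angles sum to at most $\pi$, and the common vertex of two sides chosen in this way is an apex.

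In the next two lemmas, $Q=AEBC$ is a convex quadrilateral with $A=(0,0)$ and $B=(1,0)$, with $C$ above the $x$-axis and $E$ below it.
We denote by $H$ the difference of the $y$-coordinates of $C$ and $E$.
We fix $u\in(0,0.425]$ and show that the triangles of $Q$ at any apex satisfy
\begin{equation}\label{eq:quad}
\Psi:=\mu(\triangle_1)+\mu(\triangle_2)-uH\ \ge\ D_0(u).
\end{equation}
We use two immediate consequences of~\eqref{eq:D0}:
\begin{equation}\label{eq:D0bounds}
D_0(u)\le\sqrt{1-u},\qquad D_0(u)\le1-\frac u2-\frac{u^2}4 .
\end{equation}

\begin{lemma}\label{lem:apexA}
Inequality~\eqref{eq:quad} holds if the apex is $A$ or $B$.
This includes the degenerate case in which $E$ coincides with the vertex opposite to the apex.
\end{lemma}
\begin{proof}
By symmetry, assume that the apex is $A$.
Let $e$ and $f$ be the unit vectors along $AC$ and $AE$, let $\gamma\in(0,\pi)$ be the angle between them, and put $s=\sin\gamma$ and $c=\cos\gamma$.
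There are $a,a',b,b'\ge0$ with
\[
B=ae+bf,\qquad C=(a+a')e,\qquad E=(b+b')f .
\]
The two triangles are $\conv\{0,ae,b'f\}$ and $\conv\{0,a'e,bf\}$.
Since $|B|=1$, we have
\[
a^2+b^2+2abc=1,\qquad sa\le1,\qquad sb\le1,\qquad H=s(2ab+ab'+a'b).
\]

We claim that for $p,q\ge0$ and $0\le v\le1$, the triangle $\triangle=\conv\{0,pe,qf\}$ satisfies
\begin{equation}\label{eq:single}
\mu(\triangle)-vq\ \ge\
\begin{cases}
p\sqrt{1-v^2}&\text{if }c\le0,\\
p\bigl(\sqrt{1-v^2s^2}-vc\bigr)&\text{if }c>0.
\end{cases}
\end{equation}
If $c\le0$, this follows from $\mu(\triangle)\ge\sqrt{p^2+q^2}$ and the Cauchy--Schwarz inequality.
Let $c>0$. For $q\le pc$, it follows from $\mu(\triangle)\ge p$.
For $pc\le q\le p/c$, the triangle is not obtuse, and
\[
\mu(\triangle)=\frac{|pe-qf|}{s}=\sqrt{p^2+\frac{(q-pc)^2}{s^2}}\ge p\sqrt{1-v^2s^2}+v(q-pc).
\]
For $q\ge p/c$, we have $\mu(\triangle)=q$, so the left side of~\eqref{eq:single} is nondecreasing in $q$.
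This proves the claim.
We apply it with $(p,q,v)=(a,b',usa)$ and with $(p,q,v)=(b,a',usb)$.

\smallskip
\emph{Case 1: $c\le0$.}
Put $t=a+b$. Then $\Psi\ge t\sqrt{1-u^2}-2usab$.
We have $2sab\le t$ and $0\le 2sab\le2ab(1-c)=t^2-1$. Hence $t\ge1$ and
\[
\Psi\ge t\sqrt{1-u^2}-u\min\{t,\,t^2-1\}.
\]
Let $t_0=(1+\sqrt5)/2$. The right side is concave on $[1,t_0]$ and increasing on $[t_0,\infty)$.
At $t=1$ it is $\sqrt{1-u^2}\ge\sqrt{1-u}$.
At $t=t_0$ it is at least $1.6(0.9-u)$, which exceeds $1-u/2-u^2/4$ for $u\le0.425$.
Thus $\Psi\ge D_0(u)$ by~\eqref{eq:D0bounds}.

\smallskip
\emph{Case 2: $c>0$.}
Now $a,b\le1$. Put $w=1-\sqrt{1-u^2s^4}$.
Concavity of the square root gives $a\sqrt{1-u^2s^4a^2}\ge a(1-wa^2)\ge a-wa^2$, and likewise for $b$.
With $z=2ab\in[0,1/(1+c)]$, we obtain
\[
\Psi\ge a+b-(w+usc)(a^2+b^2)-2usab=\sqrt{1+(1-c)z}-(w+usc)(1-cz)-usz .
\]
The last expression is concave in $z$, so it suffices to check the two endpoints.

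At $z=0$ it equals $\sqrt{1-u^2s^4}-usc$. This is at least $\sqrt{1-u}$, because
\[
1-u^2s^4-\bigl(\sqrt{1-u}+usc\bigr)^2=u\bigl(c-s\sqrt{1-u}\bigr)^2\ge0 .
\]

At $z=1/(1+c)$ it equals $\sec(\gamma/2)-w/(1+c)-us$.
Put $y=\sin^2(\gamma/2)$ and $Y=y(1-y)$, so that $s^2=4Y$ and $1-c=2y$.
Using $w\le s^4(1-\sqrt{1-u^2})\le0.095s^4$ and $s\le(1+s^2)/2$, we get
\[
\sec\frac\gamma2\ge1+\frac y2+\frac{3y^2}8+\frac{5y^3}{16},\qquad
\frac{w}{1+c}\le0.76\,yY,\qquad us\le\frac u2+2uY .
\]
By~\eqref{eq:D0bounds}, it remains to show that
\[
J=\frac y2+\frac{3y^2}8+\frac{5y^3}{16}-0.76\,yY+\Bigl(\frac{u^2}4-2uY\Bigr)
\]
is nonnegative.
If $4Y\le0.425$, the term in parentheses is at least $-4Y^2\ge-0.425Y$, and $J\ge0.075y\ge0$.
If $4Y>0.425$, that term is decreasing in $u\in[0,0.425]$, so it is at least $0.045-0.85Y$.
Since $y^3\ge0.4y^2-0.04y$, we then have
\[
J\ge0.045-0.35y+0.465y^2+y^3\ge0.045-0.39y+0.865y^2 .
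\]
This is positive, as its discriminant is $0.1521-0.1557<0$.
\end{proof}

\begin{lemma}\label{lem:apexC}
Inequality~\eqref{eq:quad} holds if the apex is $C$ or $E$.
\end{lemma}
\begin{proof}
By symmetry, assume that the apex is $C$, and let $\gamma=\angle ACB$.
For a vector $\zeta=p(C-A)+q(B-C)$ with $p,q\ge0$, let $N(\zeta)$ be the value of $\mu$ on the triangle with vertices $0$, $p(C-A)$ and $\zeta$.
The function $N$ is continuous and positively homogeneous on this cone, and $N(\zeta)\ge|\zeta|$.

In the interior of the cone, the triangle has angle $\gamma$ opposite to the side $\zeta$.
If $\gamma\ge\pi/2$, then $N(\zeta)=|\zeta|$.
If $\gamma<\pi/2$, the law of sines gives
\[
N(\zeta)=|\zeta|\,\frac{\sin(\max\{\theta,\pi/2\})}{\sin\gamma},
\]
where $\theta$ is the larger of the other two angles.
Near a point with $\theta\ge\pi/2$, the angle $\theta$ is a constant plus or minus the polar angle of $\zeta$.
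Differentiating in polar coordinates, we see that $N$ is continuously differentiable in the interior of the cone and that its gradient has constant length
\[
|\nabla N|=r,\qquad\text{where } r=\begin{cases}1/\sin\gamma&\text{if }\gamma<\pi/2,\\ 1&\text{if }\gamma\ge\pi/2.\end{cases}
\]

We keep $C$ fixed and let $E$ vary in the closed triangle with vertices $A$, $B$ and $A+B-C$. This triangle contains all positions of $E$ for which $C$ is an apex.
Writing $C_y$ and $E_y$ for the $y$-coordinates, we have
\[
\Psi(E)=N(E-A)+N(B-E)-u(C_y-E_y).
\]
It suffices to prove~\eqref{eq:quad} at a point $E$ minimizing this function.

Suppose that $E$ is on the side from $B$ to $A+B-C$, so that $E=B-tC$ with $0\le t\le1$.
Then $A$ is also an apex.
Up to translation, the triangles at $A$ and at $C$ are the same, namely the segment $\conv\{0,tC\}$ and $\conv\{0,(1-t)C,E\}$.
Hence Lemma~\ref{lem:apexA} applies.
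The side from $A$ to $A+B-C$ is symmetric.
On the side $AB$, the function $\Psi$ is constant by homogeneity, and the value $\Psi(B)$ has just been treated.

Suppose now that $E$ is an interior point.
Then $\nabla N(B-E)-\nabla N(E-A)=(0,u)$. Since both gradients have length $r$,
\[
\nabla N(E-A)=(X,-u/2),\qquad \nabla N(B-E)=(X,u/2),\qquad X^2=r^2-u^2/4 .
\]
Euler's identity $N(\zeta)=\langle\nabla N(\zeta),\zeta\rangle$ gives $N(E-A)+N(B-E)=X-uE_y$.
The left side is at least $2|E_y|$, so $X>0$, and $\Psi(E)=\sqrt{r^2-u^2/4}-uC_y$.

Let $k=\cot(\gamma/2)$. A triangle with base $1$ and opposite angle $\gamma$ has height at most $k/2$, so $C_y\le k/2$.
Moreover, $\sqrt{r^2-u^2/4}-r$ is increasing in $r\ge1$. Therefore
\[
\Psi(E)\ge\sqrt{1-u^2/4}-1+\Bigl(r-\frac{uk}2\Bigr).
\]
If $\gamma<\pi/2$, the term in parentheses equals $\frac12\bigl((1-u)k+1/k\bigr)\ge\sqrt{1-u}$.
Otherwise it is at least $1-u/2\ge\sqrt{1-u}$.
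\end{proof}

\subsection{Parallel chords of a covering}
Let $K$ be a smooth strictly convex body, and fix a direction.
If $u>0$ is smaller than the length of the longest chord in this direction, then exactly two chords in this direction have length $u$.
We denote the distance between their lines by $D(u)$.
In a covering of $\triset$, the longest chord in each direction has length at least $1$.

\begin{lemma}\label{lem:chords}
If $K$ is a smooth strictly convex $T$-covering of $\triset$, then $D(u)\ge D_0(u)$ for every direction and every $u\in(0,0.425]$.
\end{lemma}
\begin{proof}
Take the direction to be horizontal, and write the chord at height $y$ as $l(y)\le x\le r(y)$.
The function $l$ is strictly convex and $r$ is strictly concave.
Let $y_0<y_1$ be the heights of the two chords of length $u$, and let $P_0$ and $P_1$ be their left endpoints.
With $A=(0,0)$ and $B=(1,0)$, their right endpoints are $P_0+uB$ and $P_1+uB$.

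Draw lines through $A$ and $B$ parallel to the tangents of $K$ at $P_1$ and $P_1+uB$, respectively.
Since $(r-l)'(y_1)<0$, they meet at a point $C$ above the $x$-axis.
In the same way, the tangents at $P_0$ and $P_0+uB$ give a point $E$ below the $x$-axis.
The quadrilateral $Q=AEBC$ is convex, because $l'(y_0)<l'(y_1)$ and $r'(y_0)>r'(y_1)$.
Its outer normals are the outer normals of $K$ at the four endpoints. Hence~\eqref{eq:mixed} gives
\begin{align*}
2V(K,Q)&=\det(P_0,E-A)+\det(P_0+uB,B-E)+\det(P_1+uB,C-B)+\det(P_1,A-C)\\
&=\det(B,P_1-P_0)+u\det(B,C-E)\\
&=D(u)+uH .
\end{align*}
Let $\triangle_1$ and $\triangle_2$ be the triangles of $Q$ at an apex.
By Lemma~\ref{lem:triangle},
\[
2V(K,Q)=2V(K,\triangle_1)+2V(K,\triangle_2)\ge\mu(\triangle_1)+\mu(\triangle_2).
\]
Thus $D(u)\ge\Psi\ge D_0(u)$ by Lemmas~\ref{lem:apexA} and~\ref{lem:apexC}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
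We need an inscribed centrally symmetric hexagon whose main diagonals meet at equal angles.
Its existence follows from a standard degree argument.

\begin{lemma}\label{lem:hexagon}
Every smooth strictly convex body $K$ has three chords that have a common midpoint in the interior of $K$ and meet at angles $\pi/3$.
\end{lemma}
\begin{proof}
For $x\in K$, an angle $\theta$ and $j=0,1,2$, let $e_j=n(\theta+2\pi j/3)$, and let $x+t_je_j$ be the midpoint of the chord through $x$ parallel to $e_j$.
By strict convexity, $t_j$ is continuous in $(x,\theta)$. Put
\[
v_\theta(x)=\tfrac13(t_0e_0+t_1e_1+t_2e_2),\qquad s_\theta(x)=t_0+t_1+t_2 .
\]
The point $x+v_\theta(x)$ is the average of the three midpoints.
At most one of the chords degenerates to a point, so this average is in the interior of $K$.
Hence $v_\theta$ has no zero on the boundary of $K$, and its Brouwer degree on the interior of $K$ is $1$.

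If $v_\theta(x)=0$ and $s_\theta(x)=0$, then $t_0=t_1=t_2=0$ and we are done.
Assume that this never happens.
Let $U^+_\theta$ and $U^-_\theta$ be the sets of interior points at which $s_\theta$ is positive and negative, respectively. Then
\[
\deg(v_0,U_0^+)+\deg(v_0,U_0^-)=1 .
\]
The map $(x,\theta)\mapsto v_\theta(x)$ has no zero on the boundary of the open set $\{(x,\theta)\mid x\in U_\theta^+\}$.
By homotopy invariance, $\deg(v_\theta,U_\theta^+)$ does not depend on $\theta$.
Increasing $\theta$ by $\pi/3$ replaces the three vectors $e_j$ by their negatives, in a different order.
Thus $v_{\pi/3}=v_0$ and $U^+_{\pi/3}=U_0^-$.
The two integers in the displayed equation are therefore equal, a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:lower}.
Let $K$ be a convex $T$-covering of $\triset$.
After enlarging $K$ by an arbitrarily small area, we may assume that it is smooth and strictly convex.
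The chords of Lemma~\ref{lem:hexagon} cut $K$ into six sectors, which form three opposite pairs.
It suffices to show that each pair has area at least $0.216338$.

Fix a pair.
The four endpoints of its bounding chords form a parallelogram, so the pair consists of two congruent triangles and two caps of $K$.
The caps are cut off by two parallel chords of the same length $a$.
Let $D$ refer to their direction, and let $d=D(a)$ be their distance.
Each triangle has base $a$, height $d/2$, and angle $\pi/3$ opposite to the base. Hence $d\le\sqrt3\,a$.
By Fubini's theorem, the two caps have total area $\int_0^a(D(u)-d)\,du$.
The area of the pair is therefore
\begin{equation}\label{eq:pair}
\frac{ad}2+\int_0^a\bigl(D(u)-d\bigr)\,du=\int_0^a\Bigl(D(u)-\frac da\,u\Bigr)du ,
\end{equation}
and the last integrand is nonnegative because $D(u)\ge d$.

Let $a_0=0.424$.
If $a\le a_0$, then Lemma~\ref{lem:chords} gives $d\ge D_0(a)\ge D_0(a_0)>0.736>\sqrt3\,a$, which is impossible.
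So $a>a_0$.
We restrict the last integral in~\eqref{eq:pair} to $[0,a_0]$ and apply Lemma~\ref{lem:chords}.
Using $\sqrt{1-x}\ge1-x/2-x^2/7$ for $0\le x\le0.05$, we find that the pair has area at least
\begin{align*}
\int_0^{a_0}\bigl(D_0(u)-\sqrt3\,u\bigr)\,du
&\ge\frac23\bigl(1-(1-a_0)^{3/2}\bigr)-\frac{a_0^3}{24}-\frac{a_0^5}{560}-\frac{\sqrt3}2a_0^2\\
&>0.375231-0.003177-0.000025-0.155691=0.216338 .
\end{align*}
This proves Theorem~\ref{thm:lower}.\qed

\section{A covering with circular and parabolic arcs}
\subsection{Construction}
We construct a convex body $W$ with the symmetry of an equilateral triangle and with three right-angled corners.
Between two corners, its boundary consists of a parabolic arc, a segment, an arc of the unit circle centered at the third corner, another segment, and another parabolic arc.
Near each corner, $W$ is a copy of the top of the church window enlarged by a factor $\lambda$.

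We describe $W$ by its support function. Let
\[
g(\beta)=\frac1{2\cos\beta}-\sin\beta=\frac{\cos\beta}2\,(1-\tan\beta)^2 .
\]
For $0\le\beta\le\pi/4$, this is the distance from the top of the church window to a tangent making angle $\beta$ with its axis.
It is decreasing on this interval, and it satisfies $g+g''=\sec^3\beta$ and $g(\pi/4)=g'(\pi/4)=0$.
Put
\[
\lambda=\frac{26}{25},\quad \beta_0=\arctan\frac45,\quad \delta=\beta_0-\frac\pi6=0.151142\ldots,\quad
R=\frac{2\sqrt{41}-\lambda/5}{12+5\sqrt3}=0.609781\ldots.
\]
We record the values
\[
\cos\delta=\frac{5\sqrt3+4}{2\sqrt{41}},\quad \sin\delta=\frac{4\sqrt3-5}{2\sqrt{41}},\quad
g(\beta_0)=\frac1{10\sqrt{41}},\quad g'(\beta_0)=-\frac{43}{25\sqrt{41}} .
\]
Let $h$ be the even function of period $2\pi/3$ given by
\[
h(\phi)=\begin{cases}
1-R\cos\phi&\text{for }0\le\phi\le\delta,\\
R\sin(\pi/6+\phi)+\lambda g(\pi/6+\phi)&\text{for }\delta\le\phi\le\pi/12,\\
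R\sin(\pi/6+\phi)&\text{for }\pi/12\le\phi\le\pi/3 .
\end{cases}
\]
The choice of $R$ makes $h$ continuous, with $h(\delta)=0.397169\ldots$.
The derivative $h'$ is continuous except at $\pm\delta$ modulo $2\pi/3$, where it jumps upward by
\[
L=R(\cos\beta_0-\sin\delta)+\lambda g'(\beta_0)=0.104982\ldots.
\]
On the three intervals above, $h+h''$ equals $1$, $\lambda\sec^3(\pi/6+\phi)$ and $0$, respectively.
Thus $h+h''$ is a nonnegative measure, and there is a convex body $W$ with $h_W(n(\phi))=h(\phi)$.
Its corners are the points $-R\,n(2\pi j/3)$, and its six segments have length $L$.
A supporting half-plane at a corner is implied by the two extreme ones at that corner. Hence
\begin{equation}\label{eq:W}
W=\{x\mid \langle x,n(2\pi j/3+\phi)\rangle\le h(\phi)\text{ for }j=0,1,2\text{ and }|\phi|\le\pi/12\}.
\end{equation}

The area of $W$ is half the integral of $h$ against the measure $h+h''$.
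The substitution $m=\tan\beta$ gives
$\int_{\beta_0}^{\pi/4}\sin\beta\sec^3\beta\,d\beta=9/50$ and $\int_{\beta_0}^{\pi/4}g(\beta)\sec^3\beta\,d\beta=1/750$.
Therefore
\begin{align*}
\area W&=3\Bigl((\delta-R\sin\delta)+L\,h(\delta)+\frac{9\lambda R}{50}+\frac{\lambda^2}{750}\Bigr)\\
&<3\,(0.05933+0.04170+0.11416+0.001443)<0.6499 .
\end{align*}
More precisely, $\area W=0.64985\ldots$.

\subsection{Covering of closed curves of length 2}
\begin{theorem}\label{thm:upper}
The body $W$, whose area is smaller than $0.6499$, is a convex $T$-covering of $\ccset$.
\end{theorem}

The proof rests on an inequality for the triangles circumscribed about $W$.
For $\phi_0,\phi_1,\phi_2\in[-\pi/12,\pi/12]$, with indices modulo $3$, put
\[
\nu_j=n(2\pi j/3+\phi_j),\qquad \sigma_j=\sin(\pi/3+\phi_{j+1}-\phi_{j+2})>0,\qquad F=\sum_{j=0}^2\sigma_jh(\phi_j).
\]
Then $\sum_j\sigma_j\nu_j=0$, and $F$ is invariant under cyclic shifts of the indices.

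\begin{lemma}\label{lem:F}
We have $F\ge1$ for all $\phi_0,\phi_1,\phi_2\in[-\pi/12,\pi/12]$.
\end{lemma}
\begin{proof}
We first reduce to the case that $|\phi_j|\ge\delta$ for all $j$.
Fix $\phi_1$ and $\phi_2$, and let $\phi_0$ vary in $[-\delta,\delta]$.
Then $\sigma_0$ is constant, and $F-\sigma_0$ is a linear combination of $\cos\phi_0$ and $\sin\phi_0$.
Its value at $\phi_0$ is a combination of its values at $\pm\delta$ with nonnegative coefficients whose sum is $\cos\phi_0/\cos\delta\ge1$.
Since $1-\sigma_0\ge0$, the inequality $F\ge1$ at $\phi_0=\pm\delta$ implies $F\ge1$ in between.
Applying this to each variable in turn gives the reduction.

\smallskip
\emph{Case 1: all $\phi_j$ have the same sign.}
On $(\delta,\pi/12)$ we have $h''=\lambda\sec^3(\pi/6+\phi)-h>1$, and $h'(\delta+)=R\sin\delta+L>0$.
So $h(\phi_j)\ge h(\delta)>0.397$.
The numbers $\epsilon_j=\phi_{j+1}-\phi_{j+2}$ sum to zero, and $|\epsilon_j|\le\pi/12-\delta<0.111$.
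By Taylor's formula, $\sum_j\sigma_j\ge3\sqrt3/2-\frac12\sum_j\epsilon_j^2>2.57$.
Thus $F>0.397\cdot2.57>1$.

\smallskip
\emph{Case 2: both signs occur.}
After a cyclic shift, $\phi_1\ge\delta$ and $\phi_2\le-\delta$. Put
\[
x=\phi_0,\qquad \beta_1=\pi/6+\phi_1,\qquad \beta_2=\pi/6-\phi_2,\qquad \gamma=\beta_1+\beta_2 .
\]
Then $\beta_1,\beta_2\in[\beta_0,\pi/4]$ and $\sin\gamma\ge\sin2\beta_0=40/41$.
We fix $\beta_1$ and $\beta_2$, and prove $F\ge1$ for all $|x|\le\pi/12$.
Since $\sum_j\sigma_j\nu_j=0$, we may replace each $h(\phi_j)$ in $F$ by $h(\phi_j)+R\langle n(0),\nu_j\rangle$. This gives
\[
F=k(x)\sin\gamma+\lambda S(x),
\]
where
\[
k(x)=h(x)+R\cos x,\qquad S(x)=\cos(\beta_2+x)\,g(\beta_1)+\cos(\beta_1-x)\,g(\beta_2).
\]

Suppose first that $|x|\le\delta$, so that $k(x)=1$.
Write $c_i=\cos\beta_i$, $m_i=\tan\beta_i$ and $\eta=1/c_1-1/c_2$.
The coefficients of $\cos x$ and $\sin x$ in $S(x)$ are, respectively,
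\begin{align*}
\frac{c_1c_2}2\bigl((1-m_1)^2+(1-m_2)^2\bigr)&=1-\sin\gamma+\frac{c_1c_2}2\,\eta^2,\\
\frac{c_1c_2}2\,(m_1-m_2)(1-m_1m_2)&=\frac{c_1+c_2}2\,\eta\cot\gamma .
\end{align*}
Completing the square in $\eta$, we obtain
\[
S(x)\ge(1-\sin\gamma)\left(\cos x-\frac{\sin^2x}{\cos x}\cdot\frac{1+\sin\gamma}{2\sin^2\gamma}\cdot\frac{(c_1+c_2)^2}{4c_1c_2}\right).
\]
The second fraction is less than $1.04$, because $\sin\gamma\ge40/41$.
The third is less than $1.003$, because $c_1/c_2$ and $c_2/c_1$ are at most $\sqrt{50/41}<1.11$.
Also $\cos x>0.9885$ and $\sin^2x<0.0227$.
The expression in the large parentheses therefore exceeds
\[
0.9885-1.05\cdot\frac{0.0227}{0.9885}>0.964>\frac1\lambda .
\]
Thus $F\ge\sin\gamma+(1-\sin\gamma)=1$ for $|x|\le\delta$.

Suppose now that $\delta\le|x|\le\pi/12$.
The function $k$ is even, $k'(\delta+)=L$, and $k''=h''-R\cos x>0$ on $(\delta,\pi/12)$.
So $k(x)\sin\gamma$ increases with $|x|$ at rate at least $40L/41>0.1$.
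On the other hand, $|\lambda S'(x)|\le2\lambda g(\beta_0)<0.04$.
Hence $F$ increases as $x$ moves away from $[-\delta,\delta]$, and $F\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Gamma\in\ccset$.
By~\eqref{eq:W}, we need a vector $v$ lying in all the half-planes
\[
\langle v,\nu\rangle\le h(\phi)-h_\Gamma(\nu),\qquad \nu=n(2\pi j/3+\phi),\quad j=0,1,2,\quad|\phi|\le\pi/12 .
\]
The three half-planes with $\phi=0$ have bounded intersection.
By Helly's theorem and compactness, it suffices to show that any three of the half-planes meet.
If they use at most two values of $j$, their normals lie in an arc of length $5\pi/6<\pi$, so they meet.
Otherwise, their normals are $\nu_0,\nu_1,\nu_2$ as above, and they meet if and only if $\sum_j\sigma_jh_\Gamma(\nu_j)\le F$.

The vectors $2\sigma_j\nu_j$ are the edge vectors of a triangle, whose circumradius is $1$ by the law of sines.
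So there are unit vectors $p_0,p_1,p_2$ with $p_{j+1}-p_j=2\sigma_j\nu_j$.
Choose $q_j\in\Gamma$ with $\langle q_j,\nu_j\rangle=h_\Gamma(\nu_j)$. Then
\[
2\sum_j\sigma_jh_\Gamma(\nu_j)=\sum_j\langle p_{j+1}-p_j,q_j\rangle=\sum_j\langle p_{j+1},q_j-q_{j+1}\rangle\le\sum_j|q_j-q_{j+1}|\le2 ,
\]
because $\Gamma$ is a closed curve of length $2$ through the three points.
Lemma~\ref{lem:F} completes the proof.
\end{proof}

\section{Conclusion}
We showed that the smallest area of a convex set containing a translate of every closed curve of length $2$ is $0.649\ldots$.
The explicit covering $W$ is smaller than Mall\'ee's parabolic triangle, and its area is within $0.14\%$ of the optimum.
The exact value of $\alpha$ remains open, and we do not expect either of our bounds to be sharp.
It would be interesting to know whether an optimal covering must have threefold symmetry, and whether its boundary consists of finitely many analytic arcs.

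\end{document}
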